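\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Crit}{\mathcal{C}}

\title[Polynomial lower bounds for derivatives]{Polynomial lower bounds for derivatives along typical orbits of interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A05, 37D25, 37E05}
\keywords{Lyapunov exponents, multimodal maps, nice intervals}

\begin{document}

\begin{abstract}
Arima proved that the Lyapunov exponent of an $S$-unimodal map $T$ with a non-flat critical point exists almost everywhere, by showing that $|(T^n)'(x)|\geq e^{-o(n)}$ for almost every $x$ when there is no periodic attractor. We show that the true lower bound is polynomial: unless $T$ has a strictly stable periodic orbit, there is $\beta$ such that almost every $x$ satisfies $|(T^n)'(x)|\geq n^{-\beta}$ for all large $n$. The same holds for $S$-multimodal maps with only repelling periodic points. We deduce this from a polynomial bound for $\int|(T^n)'|^{-\theta}dx$, which for unimodal maps we obtain for every $\theta>0$ for which the integral is finite. Quadratic maps with zero Lyapunov exponent show that polynomial decay does occur, and that the upper bound $e^{o(n)}$ admits no improvement.
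\end{abstract}

\maketitle

\section{Introduction}

A Lyapunov exponent records only the exponential part of the growth of $|(T^n)'(x)|$. When it vanishes, as it does for infinitely renormalizable and for non-statistical unimodal maps, it leaves open how strongly a typical orbit can contract. In this paper we show that the contraction is at most polynomial in time, and that polynomial contraction does occur.

Let $I=[0,1]$ and let $\Leb$ be the Lebesgue measure. We call a $C^1$ map $T:I\to I$ an \emph{$S$-multimodal map with non-flat critical points} if the following conditions hold.
\begin{itemize}
\item The set $\Crit$ of zeros of $T'$ is a finite non-empty subset of $(0,1)$, and $T(\partial I)\subset\partial I$.
\item $T$ is $C^3$ on $I\setminus\Crit$, and $ST=T'''/T'-\frac32(T''/T')^2<0$ on $(0,1)\setminus\Crit$.
\item Near each $c\in\Crit$ we have $T(x)=T(c)\pm|\phi_c(x-c)|^{l_c}$, where $l_c>1$ is the order of $c$ and $\phi_c$ is a $C^3$ diffeomorphism with $\phi_c(0)=0$.
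\end{itemize}
In particular, every critical point is a turning point. Such a map is \emph{$S$-unimodal} if $\#\Crit=1$, $T(0)=T(1)=0$ and $T'(0)>1$. A point $w$ of period $q$ is \emph{strictly stable}, \emph{neutral} or \emph{repelling} according as $|(T^q)'(w)|$ is less than, equal to or greater than $1$.

Arima \cite[Theorem 1.1]{A} proved that for an $S$-unimodal map the limit $\lim_n\frac1n\log|(T^n)'(x)|$ exists and equals a constant $\lambda_T$ for almost every $x$. Moreover, $\lambda_T<0$ exactly when there is a strictly stable periodic orbit, and $\lambda_T>0$ exactly when there is an absolutely continuous invariant probability measure of positive entropy. The corresponding statement for the upper limit is due to Keller \cite{K}. The new part of Arima's theorem is that, without periodic attractors,
\begin{equation}\label{eq old}
|(T^n)'(x)|\geq e^{-o(n)}\quad\text{for $\Leb$-almost every }x.
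\end{equation}
Our main result replaces \eqref{eq old} by a polynomial bound.

\begin{thm}\label{thm main}
Let $T$ be an $S$-multimodal map with non-flat critical points.
\begin{enumerate}[(1)]
\item Suppose that all periodic points of $T$ are repelling. Then there exist $\theta,\gamma,C>0$ such that
\begin{equation}\label{eq moment}
\int_0^1|(T^n)'(x)|^{-\theta}\,dx\leq Cn^\gamma\quad\text{for all }n\geq1.
\end{equation}
Consequently, there exists $\beta>0$ such that for $\Leb$-almost every $x$,
\begin{equation}\label{eq poly}
|(T^n)'(x)|\geq n^{-\beta}\quad\text{for all sufficiently large }n.
\end{equation}
\item If in addition $T$ has a single critical point, of order $l$, then \eqref{eq moment} holds with suitable $\gamma$ and $C$ for every $0<\theta<1/(l-1)$. For $\theta\geq1/(l-1)$ the integral is infinite.
\item Let $T$ be $S$-unimodal, with no assumption on its periodic points. Then \eqref{eq poly} holds almost everywhere for some $\beta$ if and only if $T$ has no strictly stable periodic orbit.
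\end{enumerate}
\end{thm}

Thus an $S$-unimodal map with $\lambda_T=0$ satisfies
\[
-\beta\log n\leq\log|(T^n)'(x)|\leq o(n)
\]
along almost every orbit. Our second theorem shows that both sides have the right order, already for the quadratic maps $f_a(x)=ax(1-x)$.

\begin{thm}\label{thm quadratic}
Let $\varepsilon_n>0$ with $\varepsilon_n\to0$. There is an uncountable set $\mathcal S\subset(3,4]$ such that for $a\in\mathcal S$ all periodic points of $f_a$ are repelling, $\lambda_{f_a}=0$, and for $\Leb$-almost every $x$ we have the following:
\begin{enumerate}[(1)]
\item $\liminf_{n\to\infty}\log|(f_a^n)'(x)|/\log n\leq-2$.
\item $\log|(f_a^n)'(x)|\geq\varepsilon_nn$ for infinitely many $n$.
\end{enumerate}
\end{thm}

We do not determine the best exponent $\beta$. In particular, we do not know whether every $\beta>2$ works for quadratic maps. Nor do we treat inflection critical points, or maps with several critical points and a periodic attractor.

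Earlier lower bounds that require no growth along critical orbits are on the exponential scale. Przytycki \cite{P} showed that invariant measures have non-negative exponents in the absence of periodic attractors. Nowicki and Sands \cite{NS} gave a subexponential bound along the critical orbit of an $S$-unimodal map. Levin, Przytycki and Shen \cite{LPS} proved the analogue of \eqref{eq old} on Julia sets of unicritical polynomials. Both \cite{LPS} and \cite{A} rely on slow recurrence of typical orbits to the critical point. Their method counts the critical passages in the pullback of a ball of radius $e^{-\alpha n}$, and this count is no longer bounded for balls of polynomial size.

We use instead the fact that a monotone entry time can double only $O(\log n)$ times before it exceeds $n$. At the scales where no entry time doubles, pullbacks have bounded criticality and shrink quickly. This bounds a Poincar\'e-type sum over the entry domains to a critical neighborhood (Proposition \ref{prop sum}). It also improves the slow recurrence of \cite{A} to the rate $\exp(-C(\log n)^2)$ (Proposition \ref{prop recurrence}). The second ingredient is a polynomial form of the contraction principle (Proposition \ref{prop contraction}).

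The main external tool is the macroscopic Koebe principle of van Strien and Vargas \cite{SV}. The construction of nice intervals as components of a union of preimages follows Rivera-Letelier \cite{R}. Our treatment of the good scales is modelled on the backward contraction arguments of \cite{R,BRSS,RS}. The estimate for almost parabolic passages is a relative of Yoccoz's lemma (see \cite{FM}).

Section \ref{sec distortion} contains distortion lemmas and the construction of nice intervals at every scale. Section \ref{sec recurrence} deals with recurrence to the critical set, and Section \ref{sec contraction} with the contraction of intervals. Theorems \ref{thm main} and \ref{thm quadratic} are proved in Sections \ref{sec proof main} and \ref{sec proof quadratic}.

\section{Distortion lemmas and nice intervals}\label{sec distortion}

In Sections \ref{sec distortion}--\ref{sec contraction}, $T$ is an $S$-multimodal map with non-flat critical points whose periodic points are all repelling. We put $b=\#\Crit$ and $l=\max_cl_c$. The letter $C$ denotes positive constants whose value may change.

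An interval $J$ is \emph{$\tau$-well inside} an interval $G\supset J$ if both components of $G\setminus J$ have length at least $\tau|J|$. A \emph{chain} is a sequence of intervals $G_0,\dots,G_m$, open in $I$, such that $G_j$ is a component of $T^{-1}(G_{j+1})$. We call $G_0$ a \emph{pullback} of $G_m$ with time $m$. An index $j<m$ is \emph{critical} if $G_j$ meets $\Crit$, and the \emph{order} of the chain is the number of critical indices. If $G_m\subset(0,1)$, then $T(\partial G_j)\subset\partial G_{j+1}$, and $T:G_j\to G_{j+1}$ is a diffeomorphism whenever $j$ is not critical.

We use the following standard facts \cite[Sections II.6 and IV.1]{MS}. The function $|(T^q)'|^{-1/2}$ is convex on every interval without critical points of $T^q$. A diffeomorphism $g$ with $|g'|^{-1/2}$ convex does not decrease the cross-ratio
\begin{equation}\label{eq cross}
\frac{|J|\,|G|}{|J_-|\,|J_+|},\qquad\text{where $J_\pm$ are the components of }G\setminus J.
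\end{equation}
If $g(J)$ is $s$-well inside $g(G)$, then $J$ is $s^2/(1+2s)$-well inside $G$, and the distortion of $g|_J$ is bounded in terms of $s$ (the Koebe principle). Finally, non-flatness gives, for all intervals $J\subset J'\subset I$,
\begin{equation}\label{eq nonflat}
\sup_J|T'|\leq C\frac{|T(J)|}{|J|},\qquad
\frac1C\left(\frac{|J|}{|J'|}\right)^l\leq\frac{|T(J)|}{|T(J')|}\leq C\frac{|J|}{|J'|}.
\end{equation}

\begin{lemma}\label{lem chain}
For $K\geq0$ and $\tau>0$ there are $\tau',C>0$ with the following property. Let $G_0,\dots,G_m\subset(0,1)$ be a chain of order at most $K$, and let $J\subset G_0$ be an interval such that $T^m(J)$ is $\tau$-well inside $G_m$. Then $J$ is $\tau'$-well inside $G_0$, and
\[
\sup_J|(T^m)'|\leq C|T^m(J)|/|J|.
\]
For $\tau\geq1$ one can take $\tau'=C_K^{-1}\tau^{l^{-K}}$, with $C_K$ independent of $\tau$.
\end{lemma}

\begin{proof}
Put $J_j=T^j(J)$. Split the chain into at most $K$ critical steps and $K+1$ diffeomorphic stretches, and work backwards. The stretches are handled by the Koebe principle.

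Suppose that $j$ is critical and $J_{j+1}$ is $s$-well inside $G_{j+1}$. Let $Q$ be a component of $G_j\setminus J_j$, and put $t=|Q|/|J_j|$. Since $T(\overline Q)$ joins $\overline{J_{j+1}}$ to $\partial G_{j+1}$, we have $|T(Q)|\geq s|J_{j+1}|$. Comparing both $Q$ and $J_j$ with $Q\cup J_j$ in \eqref{eq nonflat}, we get $s\leq Ct(1+t)^{l-1}$. Hence $t\geq C^{-1}\min\{s,s^{1/l}\}$. The derivative bound at this step is the first inequality in \eqref{eq nonflat}.
\end{proof}

\begin{lemma}\label{lem repelling}
\begin{enumerate}[(1)]
\item For every $\varepsilon>0$ there is $\delta>0$ such that $|T^j(J)|\geq\delta$ for all $j\geq0$ and all intervals $J$ with $|J|\geq\varepsilon$.
\item If $T^q$ is increasing on a closed interval $J$ and fixes a point of $J$, then $T^q(J)\supset J$.
\item If $J$ has an endpoint in $\partial I$ and $T^m$ is monotone on $J$, then $|J|\leq C|T^m(J)|$. In particular, $|G_0|\leq C|G_m|$ for every chain of order $0$ such that $G_m$ meets $\partial I$.
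\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $T$ has no periodic attractors and no wandering intervals. So $\inf_j|T^j(J)|>0$ for each $J$ by the contraction principle (see \cite[Chapter IV]{MS} and \cite{SV}). Every interval of length at least $\varepsilon$ contains one of finitely many fixed intervals, which gives uniformity.

(2) Otherwise an endpoint of $J$ moves towards the fixed point, which is repelling. Between the two there is then a fixed point with multiplier in $[0,1]$.

(3) The set $T(\partial I)$ is fixed pointwise by $T^2$. By (2), even iterates do not shorten $T(J)$. The at most two remaining steps cost a constant by \eqref{eq nonflat}, because $T'\neq0$ on $\partial I$.

For the last assertion, suppose that $G_{j+1}$ meets $\partial I$ and $G_j$ does not. Then both endpoints of $G_j$ have the same image, so $j$ is critical. Hence in a chain of order $0$ the interval $G_0$ meets $\partial I$.
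\end{proof}

An open interval $V\subset(0,1)$ is \emph{nice} if $T^j(\partial V)\cap V=\emptyset$ for all $j\geq1$. If two pullbacks of a nice interval intersect, the one with the larger time is contained in the other. For an open interval $V$ put
\[
E_n(V)=\bigcup_{j=0}^nT^{-j}(V),\qquad E(V)=\bigcup_{j\geq0}T^{-j}(V).
\]
If $V$ is nice, each component of these sets is a pullback of $V$, whose time is the first entry time of its points into $V$. Likewise, the components of $V\cap T^{-1}(E(V))$, called \emph{return domains} of $V$, are pullbacks whose time is the first return time. In a first entry or first return chain the intervals $G_1,\dots,G_m$ are pairwise disjoint, so its order is at most $b+1$.

The following is Theorem C(1) of van Strien and Vargas, in the form given in their erratum.

\begin{thm}[\cite{SV}]\label{thm SV}
For every $\tau>0$ there is $\xi>0$ with the following property. Let $V$ and $V'$ be nice intervals with $V$ $\tau$-well inside $V'$. Let $x\in V'$ and $T^k(x)\in V$, where $k\geq1$ need not be minimal. Then the pullback of $V$ with time $k$ containing $x$ is $\xi$-well inside the return domain of $V'$ containing $x$.
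\end{thm}

The next lemma says that a close return near a critical point has a small domain.

\begin{lemma}\label{lem close}
Let $c\in\Crit$, $q\geq1$ and $z,T^q(z)\in B(c,\delta)$. Let $G_0,\dots,G_q\subset(0,1)$ be a chain of order at most $b+1$. Let $J\subset G_0$ be an interval containing $z$ such that $T^q(J)$ is $1$-well inside $G_q$. Then
\[
|J|\leq C\max\{\delta,\ \delta^{1-1/l_c}|G_q|^{1/l_c}\},
\]
where $C$ depends only on $T$.
\end{lemma}

\begin{proof}
We may assume that $|J|/\delta$ is large. Choose an open interval $G'$ such that $T^q(J)$ is $\frac13$-well inside $G'$ and $G'$ is $\frac13$-well inside $G_q$. Let $J_1$ be the pullback of $G'$ with time $q-1$ containing $T(J)$. By Lemma \ref{lem chain}, $T(J)$ is $\tau'$-well inside $J_1$ for a fixed $\tau'$.

We have $|T(J)|\geq|J|^{l_c}/C$. On the other hand, $T(B(c,3\delta))$ meets $T(J)$ and has length at most $C\delta^{l_c}$. Hence $T(B(c,3\delta))\subset J_1$. Lemma \ref{lem chain}, applied to $J_1\subset G_1$, now gives
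\[
|(T^q)'|\leq C\delta^{l_c-1}|G_q|\,|J|^{-l_c}\quad\text{on }B(c,3\delta).
\]
If the right side were at most $1/2$, then $T^q$ would be a contraction of $\overline{B(c,3\delta)}$ into itself, and $T$ would have a strictly stable periodic point. So the right side exceeds $1/2$, which is the assertion.
\end{proof}

\begin{prop}\label{prop nice}
There is $\Lambda>1$ such that for every $c\in\Crit$ and every small $\delta>0$ there is a nice interval $V$ with $B(c,\delta)\subset V\subset B(c,\Lambda\delta)$.
\end{prop}

\begin{proof}
Near $c$ let $x\mapsto\hat x$ be the involution with $T(\hat x)=T(x)$ that exchanges the two sides of $c$. It changes the distance to $c$ by a factor at most $2$. Put $v=c+2\delta$ and $B=(\hat v,v)$, so that $B(c,\delta)\subset B\subset B(c,4\delta)$. Let $V$ be the component of $E(B)$ containing $c$. The complement of $E(B)$ is forward invariant and contains $\partial V$, so $V$ is nice.

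Suppose that $V\not\subset B(c,\Lambda\delta)$. Near $c$ the set $E(B)$ is invariant under the involution, so $V$ contains $G=B(c,\Lambda\delta/2)$. Let $V_-$ and $V_+$ be the left and right components of $V\setminus B$. All their points enter $B$, so each of $V_\pm$ lies in one return domain of $V$. The two return times are equal to the same number $q$, because $T(\hat v)=T(v)$. Put $h=T^q$.

A fixed point of $h$ in $V_+$ would never enter $B$. If $h(x)>x$ on $V_+$, then $v$ would never enter $B$. Hence $h(x)<x$ on $V_+$, and similarly $h(x)>x$ on $V_-$. Therefore
\[
\hat x<h(\hat x)=h(x)<x\quad\text{for }x\in J:=[v,c+\Lambda\delta/12].
\]
In particular $h(v)\in B$, and $h(J)\subset B(c,\Lambda\delta/6)$ is $1$-well inside $G$. The chain of $G$ along the orbit of $v$ up to time $q$ lies inside a first return chain of $V$. So Lemma \ref{lem close} gives $\Lambda/12-2\leq C\Lambda^{1/l_c}$. This is false if $\Lambda$ is large.
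\end{proof}

Put $R=3\Lambda$ and $\rho_k=\rho_0R^{-k}$, where $\rho_0$ is small. For $c\in\Crit$ and $k\geq0$ we fix a nice interval $V_k=V_k(c)$ with
\[
B(c,\rho_k)\subset V_k\subset B(c,\Lambda\rho_k).
\]
We may assume that $V_0(c)\cap\Crit=\{c\}$. Note that $V_{k+L}$ is $R^{L-1}$-well inside $V_k$ for $L\geq1$.

\begin{lemma}\label{lem nest}
There is $\xi>0$ such that the following hold for all $c$ and $k$. Every return domain of $V_{k+1}$ is $\xi$-well inside a return domain of $V_k$. Every component of $E(V_{k+1})$ is $\xi$-well inside a component of $E(V_k)$.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{thm SV}. Let $W$ be a component of $E(V_{k+1})$, and let $j$ be its first entry time into $V_k$. Then $T^j(W)$ lies in $V_{k+1}$ or in a pullback of $V_{k+1}$ to which Theorem \ref{thm SV} applies. In both cases it is uniformly well inside $V_k$. Now apply Lemma \ref{lem chain} to the first entry chain of $V_k$.
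\end{proof}

\section{Recurrence to the critical set}\label{sec recurrence}

Fix $c\in\Crit$, and an integer $N$ with $N(1-1/l_c)\geq4$. Define
\begin{align*}
t_c(k)&=\inf\{j\geq1:T^j(V_k)\cap V_k\neq\emptyset\},\\
t_{c'}(k)&=\inf\{j\geq1:T^j(c')\in V_k\}\qquad(c'\in\Crit\setminus\{c\}).
\end{align*}
These $b$ functions of $k$ are non-decreasing. Given $n,L\geq1$, we say that an integer $k\geq0$ is \emph{$(n,L)$-good} if
\[
\min\{t_{c'}(k+NL),2n\}<2\min\{t_{c'}(k),2n\}\quad\text{for all }c'\in\Crit.
\]
Along a residue class modulo $NL$, each truncated function doubles at most $\log_2(2n)$ times. Hence
\begin{equation}\label{eq bad}
\#\{k\geq0:k\text{ is not $(n,L)$-good}\}\leq bNL\log_2(2n).
\end{equation}

\begin{lemma}\label{lem good}
There is $L_0$ such that the following hold whenever $L\geq L_0$, $k$ is $(n,L)$-good and $k+L\leq j\leq k+2L$.
\begin{enumerate}[(1)]
\item Every return domain $U$ of $V_j$ with time at most $n$ satisfies $|U|\leq\rho_j/4$. If it meets $V_{k+NL}$, then $U\subset V_{k+3L}$.
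\item If $x$ first enters $V_{k+3L}$ at a time $m\leq n$, then the chain $G_0,\dots,G_m$ with $x\in G_0$ and $G_m=V_j$ has order at most $b-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If such a domain $U$ exists, then $t_c(k)\leq n$, and so $p:=t_c(k+NL)<2t_c(k)$. Choose $z\in V_{k+NL}$ with $T^p(z)\in V_{k+NL}$. Two returns to $V_k$ take time at least $2t_c(k)$, so $p$ is the first return time of $z$ to $V_k$, and hence also to $V_{k+1}$.

Let $U_z$ be the return domain of $V_{k+1}$ containing $z$. Apply Lemma \ref{lem close} to $U_z$ and the first return chain of $V_k$, with $\delta=\Lambda\rho_{k+NL}$. By the choice of $N$ we get $|U_z|\leq C\rho_{k+4L}$. Thus $U_z\subset V_{k+3L}$ if $L$ is large.

By repeated use of Lemma \ref{lem nest}, $U$ is $(L-1)\xi$-well inside a return domain of $V_{k+1}$. That domain either equals $U_z$ or does not contain $z$. Therefore
\[
U\subset V_{k+3L}\qquad\text{or}\qquad|U|\leq\frac{\dist(U,z)}{(L-1)\xi}.
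\]
We have $\dist(U,z)\leq|V_j|\leq2\Lambda\rho_j$, and $\dist(U,z)\leq|V_{k+NL}|$ if $U$ meets $V_{k+NL}$. Both assertions follow for large $L$.

(2) No $G_i$ with $i<m$ meets $V_{k+NL}$. Indeed, such a $G_i$ would lie in a return domain of $V_j$ with time at most $n$. By (1) we would get $T^i(x)\in V_{k+3L}$. In particular $c\notin G_i$ for $i<m$.

It remains to show that a critical point $c'\neq c$ cannot belong to both $G_i$ and $G_{i'}$ with $i<i'<m$. Suppose that it does, and put $q=i'-i$. Then $t_{c'}(k)\leq m-i'\leq n$.

For $i\leq s\leq m-q$ the intervals $G_s$ and $G_{s+q}$ intersect, so $G_s\subset G_{s+q}$ because $V_j$ is nice. Taking $s\in[i,i')$ with $s\equiv m\pmod q$, we obtain $G_s\subset V_j$. Hence $t_{c'}(k)\leq s-i<q$. It follows that
\[
m-i=(m-i')+q>2t_{c'}(k)>t_{c'}(k+NL).
\]
So the interval with index $i+t_{c'}(k+NL)<m$ meets $V_{k+NL}$, which we have excluded.
\end{proof}

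For $\theta>0$ let
\[
Z_n(c,k)=\sum_W|W|^{1+\theta},
\]
where $W$ runs over the components of $E_n(V_k(c))$. This quantity is at most $1$ and is non-increasing in $k$.

\begin{prop}\label{prop sum}
Let $\theta>0$ and $0<\kappa<(1+\theta)l^{1-b}$. There are $C,\gamma>0$ such that
\[
Z_n(c,k)\leq Cn^\gamma\rho_k^\kappa\quad\text{for all }n\geq1,\ k\geq0.
\]
\end{prop}

\begin{proof}
Let $L\geq L_0$ and let $k$ be $(n,L)$-good. Until $L$ is fixed at the end of the proof, constants do not depend on $L$, $k$ or $n$.

Let $W$ be a component of $E_n(V_{k+3L})$, with entry time $m$. Let $\hat W$ be the pullback of $V_{k+2L}$ with time $m$ containing $W$, and let $\mathcal F$ be the family of all pairs $(\hat W,m)$ obtained in this way. By Lemmas \ref{lem good}(2) and \ref{lem chain},
\begin{equation}\label{eq gain}
|W|\leq CR^{-Ll^{1-b}}|\hat W|.
\end{equation}
Moreover, $T^m|_{\hat W}$ has at most $(b+1)^b$ intervals of monotonicity, so each pair arises from at most $(b+1)^b$ components $W$.

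Let $(\hat W_1,m_1)$ and $(\hat W_2,m_2)$ be distinct pairs whose intervals intersect. Their times differ, say $m_1>m_2$, and then $\hat W_1\subset\hat W_2$. The interval $T^{m_2}(\hat W_1)$ lies in a return domain of $V_{k+2L}$ with time at most $n$. So its length is at most $\rho_{k+2L}/4$ by Lemma \ref{lem good}(1). The interval $T^{m_2}(\hat W_2)$ joins $V_{k+3L}$ to $\partial V_{k+2L}$, so its length is at least $\rho_{k+2L}/2$. Lemma \ref{lem good}(2) with $j=k+L$ and Lemma \ref{lem chain} give
\[
\sup_{\hat W_2}|(T^{m_2})'|\leq C\rho_{k+2L}/|\hat W_2|.
\]
Consequently $\Leb(\hat W_2\setminus\hat W_1)\geq\eta|\hat W_2|$ for a constant $\eta\in(0,1)$.

Now let $x$ lie in a component $W'$ of $E_n(V_{k+2L})$. The intervals of $\mathcal F$ that contain $x$ lie in $W'$ and shrink geometrically, so
\[
\sum_{(\hat W,m)\in\mathcal F,\ x\in\hat W}|\hat W|^\theta\leq\frac{|W'|^\theta}{1-(1-\eta)^\theta}.
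\]
Integrating in $x$ and using \eqref{eq gain}, we get
\[
Z_n(c,k+3L)\leq CR^{-L(1+\theta)l^{1-b}}Z_n(c,k+2L).
\]
Fix $L$ so large that the factor on the right is at most $R^{-\kappa L}$. Apply this inequality to the good integers among $0,L,2L,\dots$, and use monotonicity for the others. By \eqref{eq bad},
\[
Z_n(c,iL)\leq R^{-\kappa L(i-2-bNL\log_2(2n))}\quad\text{for all }i\geq0.
\]
This proves the proposition.
\end{proof}

The same argument sharpens the slow recurrence property of \cite[Section 3]{A}. This is not needed later.

\begin{prop}\label{prop recurrence}
There is $C>0$ such that for $\Leb$-almost every $x$ we have $\dist(T^n(x),\Crit)\geq\exp(-C(\log n)^2)$ for all large $n$.
\end{prop}

\begin{proof}
For large $n$ take $L=\lceil3l^{b-1}\log_Rn\rceil$. By \eqref{eq bad} there is an $(n,L)$-good $k\leq C(\log n)^2$. Intervals of $\mathcal F$ with the same time are disjoint, so \eqref{eq gain} gives $\Leb(E_n(V_{k+3L}))\leq C(n+1)n^{-3}$. Apply the Borel--Cantelli lemma for each $c\in\Crit$.
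\end{proof}

\section{A polynomial contraction principle}\label{sec contraction}

A \emph{critical interval} is a non-degenerate closed subinterval of $I$ that contains a critical point. A \emph{forward image} of $J$ is a set $T^j(J)$ with $j\geq0$. This section is devoted to the following estimate.

\begin{prop}\label{prop contraction}
There are $M,\gamma,C>0$ such that
\[
|T^m(J)|\geq C^{-1}n^{-\gamma}|J|^M
\]
for every critical interval $J$, every $n\geq1$ and every $0\leq m\leq n$. If $b=1$, then $M$ can be any number greater than $l$.
\end{prop}

The idea is that, at a bounded cost in the length of the image, one can either enlarge $J$ or reduce the time by a definite factor. The difficult case is a passage close to a parabolic orbit, which we treat first.

\begin{lemma}\label{lem gate}
Let $h=T^q$ and $p\geq6$. Let $\Gamma_0,\dots,\Gamma_p\subset(0,1)$ be open intervals such that, for $k<p$, the map $h:\Gamma_k\to\Gamma_{k+1}$ is a diffeomorphism and $\Gamma_k\cap\Gamma_{k+1}\neq\emptyset$. Assume that $p\leq12$, or that $\Gamma_k\cap\Gamma_{k+2}=\emptyset$ for some $k$. Then one of the following holds.
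\begin{enumerate}[(i)]
\item $|\Gamma_k|\leq25|\Gamma_p|$ for some $k\leq\lceil p/2\rceil$.
\item There is a closed interval $J^*$, containing a critical point of $h$ and a forward image of $\Gamma_0$, such that $|h(J^*)|\leq2|\Gamma_p|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subset(0,1)$ be the maximal open interval containing $\Gamma_0\cup\dots\cup\Gamma_{p-1}$ on which $h'\neq0$. If $h$ has a fixed point in $\overline{\Gamma_0}$, then Lemma \ref{lem repelling}(2), applied to $h^2$, gives $\Gamma_k\subset\Gamma_{k+2}$ for all $k\leq p-2$. Then (i) holds. This covers the case where $h$ is decreasing on $Y$, because some $x$ satisfies $x,h(x)\in\Gamma_0$.

We may therefore assume that $h$ is increasing on $Y$ and, after a reflection, that $h(x)>x$ on $\overline{\Gamma_0}$. Write $\Gamma_k=(x_k,y_k)$, so that $x_k<x_{k+1}<y_k$ for $k<p$. Let $y^*$ be the right endpoint of $Y$. Then $h(x)>x$ on $[x_0,y^*]$, since the first fixed point there would not be repelling. In particular $y^*\neq1$, so $h'(y^*)=0$.

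\emph{Case 1: $h'\leq1$ on $[x_p,y^*]$.} Continue to define $\Gamma_{k+1}=(x_{k+1},y_{k+1})=h(\Gamma_k)$ as long as $y_k\leq y^*$. Let $P\geq p$ be the first index with $y_P>y^*$. Then $|\Gamma_P|\leq|\Gamma_p|$ and $x_p\leq x_P<y_{P-1}\leq y^*$. The interval $J^*=[x_{P-1},y^*]$ contains $\Gamma_{P-1}$, and
\[
|h(J^*)|\leq|\Gamma_P|+(y^*-y_{P-1})\leq2|\Gamma_P|.
\]
So (ii) holds.

\emph{Case 2: $h'(\zeta')>1$ for some $\zeta'\in[x_p,y^*)$.} Put $x_{p+1}=h(x_p)$, $\Delta_k=x_{k+1}-x_k$ and $r_k=\Delta_k/\Delta_{k-1}$. Thus $r_k$ is the average of $h'$ over $[x_{k-1},x_k]$. We claim that
\begin{equation}\label{eq ratio}
r_k\geq\frac{k-1}{k+1}\qquad(1\leq k\leq p).
\end{equation}
Let $\zeta$ be the smallest point of $[x_0,\zeta']$ with $h'(\zeta)\geq1$. By convexity of $(h')^{-1/2}$, we have $h'\geq1$ on $[\zeta,\zeta']$. So $r_k\geq1$ if $x_{k-1}\geq\zeta$. In particular we may assume $\zeta>x_0$.

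Define $g=h$ on $[x_0,\zeta]$, and $g(x)=x+h(\zeta)-\zeta$ for $x\geq\zeta$. Then $g$ is $C^1$ and $(g')^{-1/2}$ is convex. Let $\tilde r_k$, $k\geq1$, be the ratios formed from the $g$-orbit of $x_0$ in the same way as the $r_k$. The number
\[
X_k=(1+\tilde r_k)(1+1/\tilde r_{k+1})
\]
equals $1$ plus the cross-ratio \eqref{eq cross} of the four points $g^{k-1}(x_0),\dots,g^{k+2}(x_0)$. Hence $X_k$ is non-decreasing. It equals $4$ for large $k$, since $g$ is a translation to the right of $\zeta$. So $X_k\leq4$ for all $k$. This means that $\tilde r_k<3$ and
\[
\tilde r_{k+1}\geq\frac{1+\tilde r_k}{3-\tilde r_k}.
\]
Starting from $\tilde r_1>0$, induction gives $\tilde r_k\geq(k-1)/(k+1)$. If $k\leq p$ and $x_{k-1}<\zeta$, then $x_{k-1}$ and $x_k$ are the corresponding points of the $g$-orbit, and $h'\geq g'$ between them. So $r_k\geq\tilde r_k$, and \eqref{eq ratio} is proved.

By \eqref{eq ratio}, $k(k+1)\Delta_k$ is non-decreasing. Also $\Delta_p\leq|\Gamma_p|$, because $x_p\in\Gamma_{p-1}$. Hence $\Delta_j\leq4|\Gamma_p|$ for $p/2\leq j\leq p$. Let $k=\lceil p/2\rceil$.

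If $p\leq12$, then $\Gamma_k\subset[x_k,x_p]\cup\Gamma_p$ gives $|\Gamma_k|\leq25|\Gamma_p|$. Otherwise $y_j\leq x_{j+2}$ for some $j\leq p-2$. Since $h$ is increasing on $\overline Y$, this holds for every $j\leq p-2$. So $|\Gamma_k|\leq\Delta_k+\Delta_{k+1}\leq8|\Gamma_p|$. In both cases (i) holds.
\end{proof}

\begin{lemma}\label{lem step}
For every $\tau>0$ there are $A\geq2$ and $\delta_0>0$ with the following property. Let $J$ be a critical interval, $m\geq0$ and $|T^m(J)|<\delta_0$. Then there are a critical interval $J'$ and $0\leq m'\leq m$ such that
\[
|T^{m'}(J')|\leq A|T^m(J)|
\]
and one of the following holds.
\begin{enumerate}[(a)]
\item $J$ is $\tau$-well inside $J'$.
\item $m\geq2$, $m'\leq3m/4$, and $J'$ contains a forward image of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem repelling}(1), $J$ is as short as we like if $\delta_0$ is small. For $m\leq1$ we obtain (a) directly from \eqref{eq nonflat}. Let $m\geq2$. For a large constant $\tau_1$ put
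\[
G_m=\{x\in I:\dist(x,T^m(J))<\tau_1|T^m(J)|\},
\]
and consider the chain with $G_j\supset T^j(J)$.

If there is a critical index $j\geq m/4$, then (b) holds with $J'=\overline{G_j}$ and $m'=m-j$. So assume that there is none.

If $G_m$ meets $\partial I$, then $|G_{\lceil m/2\rceil}|\leq C|G_m|$ by Lemma \ref{lem repelling}(3). Then (b) holds with $J'=J$ and $m'=\lceil m/2\rceil$. So assume also that $G_m\subset(0,1)$.

If the chain has order at most $2b$, then Lemma \ref{lem chain} gives (a) with $J'=\overline{G_0}$ and $m'=m$, provided $\tau_1$ is large enough.

In the remaining case, three intervals $G_j$ with $j<m/4$ contain the same critical point. Two of them have indices $i$ and $i+q$ with $1\leq q\leq m/8$. Then $G_s\cap G_{s+q}\neq\emptyset$ for all $i\leq s\leq m-q$. Hence, with $p=\lfloor3m/(4q)\rfloor\geq6$, consecutive intervals of the sequence
\[
\Gamma_k=G_{m-(p-k)q}\qquad(0\leq k\leq p)
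\]
intersect. We now take the largest $q\leq m/8$ with this last property. Either $2q>m/8$, so that $p\leq12$, or the property fails for $2q$, so that $\Gamma_k\cap\Gamma_{k+2}=\emptyset$ for some $k$. All indices involved are at least $m/4$, so $T^q:\Gamma_k\to\Gamma_{k+1}$ is a diffeomorphism. Thus Lemma \ref{lem gate} applies.

In case (i) take $J'=J$ and $m'=m-(p-k)q$. Since $pq>3m/4-q$, we have
\[
m'\leq m-(p-1)q/2\leq5m/8+q\leq3m/4.
\]
In case (ii), $J'=T^s(J^*)$ is a critical interval for some $0\leq s<q$, and we take $m'=q-s$. In both cases (b) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop contraction}]
Define
\[
\omega(J)=\sup\{|H|:H\text{ is an interval with a forward image contained in }J\}.
\]
Then $|J|\leq\omega(J)\leq1$, and $\omega(J')\geq\omega(J)$ in alternative (b) of Lemma \ref{lem step}.

Choose $s\in\mathbb N$ with $(1+2\xi)^s\geq2$, and apply Lemma \ref{lem step} with $\tau=\Lambda R^{s+1}$. By Lemma \ref{lem repelling}(1) we may decrease $\delta_0$ so that $|T^m(J)|<\delta_0$ implies $|J|<\rho_s$. We claim that $\omega(J')\geq2\omega(J)$ in alternative (a). Let $c\in J\cap\Crit$ and $\rho_{k+1}\leq|J|<\rho_k$. Then
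\[
J\subset V_k(c)\subset V_{k-s}(c)\subset J'.
\]
An interval $H$ with a forward image in $J$ lies in a component of $E(V_k)$. By Lemma \ref{lem nest}, the component of $E(V_{k-s})$ containing $H$ has length at least $2|H|$. It has a forward image in $J'$, which proves the claim.

Starting from $(J,m)$, apply Lemma \ref{lem step} repeatedly until the image has length at least $\delta_0$. Alternative (a) occurs at most $\log_2(1/|J|)$ times, and (b) occurs at most $\log_{4/3}n$ times. So the process stops, and
\[
|T^m(J)|\geq\delta_0\,|J|^{\log_2A}\,n^{-\log_{4/3}A}.
\]
This proves the first assertion.

Now let $\Crit=\{c\}$ and $M>l$. Define $\omega_*(J)$ like $\omega(J)$, but allowing only critical intervals $H$. If $H\ni c$ has a forward image in $V_k$, then $H\subset V_k$, because $V_k$ is nice. Hence there is $\Lambda_1\geq1$ with
\[
|J|\leq\omega_*(J)\leq\Lambda_1|J|\quad\text{for all critical intervals }J.
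\]
We now use Lemma \ref{lem step} with $\tau=\Lambda_1$. Then (a) at least doubles $\omega_*$, and (b) does not decrease it.

Let $S$ be a large constant. Call $J$ \emph{slow} if $T^j(J)\subset B(c,S|J|)$ for some $1\leq j\leq n$. We claim that if $J$ is not slow and $m\leq n$, then either
\begin{equation}\label{eq stop}
|T^m(J)|\geq C^{-1}S^{-l}|J|^l,
\end{equation}
or there are a critical interval $J'$ and $m'\leq m$ with
\begin{equation}\label{eq fast}
|J'|\geq S|J|,\qquad|T^{m'}(J')|\leq CS^l|T^m(J)|.
\end{equation}
Here $C$ does not depend on $S$. For $m\leq1$, \eqref{eq stop} is clear. For $m\geq2$ form the chain in the proof of Lemma \ref{lem step} with $\tau_1=(C_1S)^l$, where $C_1$ is the constant of Lemma \ref{lem chain} for $K=1$. There are three cases.
\begin{itemize}
\item Some index $j\geq1$ is critical. Then $|G_j|\geq S|J|$, as $J$ is not slow. So \eqref{eq fast} holds with $J'=\overline{G_j}$ and $m'=m-j$.
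\item No index $j\geq1$ is critical, and $G_m\subset(0,1)$. Then Lemma \ref{lem chain} gives \eqref{eq fast} with $J'=\overline{G_0}$ and $m'=m$.
\item No index $j\geq1$ is critical, and $G_m$ meets $\partial I$. Then Lemma \ref{lem repelling}(3) gives $|T(J)|\leq C|G_m|$, and hence \eqref{eq stop}.
\end{itemize}

Put $F(J,m)=|T^m(J)|/\omega_*(J)^M$. Since $M>l$, we can fix $S$ so large that a step \eqref{eq fast} at least doubles $\omega_*$ and does not increase $F$. Starting from $(J,m)$, use Lemma \ref{lem step} when the current interval is slow, and \eqref{eq fast} when it is not. Stop when \eqref{eq stop} holds or the image has length at least $\delta_0$. The process stops, and at the end $F$ is bounded below by a positive constant. Each use of Lemma \ref{lem step} multiplies $F$ by at most $A$, and (b) occurs at most $\log_{4/3}n$ times. It remains to show that (a) occurs $O(\log(2n))$ times.

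Fix $L\geq L_0$ with $R^{2L-2}\geq S$. Let $J$ be slow, with $\rho_{i+1}\leq|J|<\rho_i$ and $k:=i+2-3L\geq0$. Then $J$ lies in a return domain of $V_{k+L}$ that contains $c$ and has time at most $n$. But $J\not\subset V_{k+3L}=V_{i+2}$. By Lemma \ref{lem good}(1), $k$ is not $(n,L)$-good.

By \eqref{eq bad}, the lengths of slow intervals therefore lie in $O(\log(2n))$ of the ranges $[\rho_{i+1},\rho_i)$, together with $[\rho_0,1]$. The quantity $\omega_*$ is comparable with length, never decreases during the process, and doubles in (a). So each range accounts for a bounded number of steps (a). Thus $F(J,m)\geq C^{-1}n^{-\gamma}$ for some $\gamma$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec proof main}

We first prove (1) and (2). Let $M$ and $\gamma$ be given by Proposition \ref{prop contraction}. Fix $n\geq1$ and $x\in(0,1)$ with $(T^n)'(x)\neq0$. This excludes only finitely many points.

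Let $H\subset(0,1)$ be the maximal open interval around $x$ on which $(T^n)'\neq0$. Let $H_1$ and $H_2$ be the components of $H\setminus\{x\}$, labelled so that $|T^n(H_1)|\leq|T^n(H_2)|$. Letting the middle interval in \eqref{eq cross} shrink to $x$, we get
\[
|(T^n)'(x)|\geq\frac{|T^n(H_1)|\,|T^n(H_2)|}{|T^n(H)|}\cdot\frac{|H|}{|H_1|\,|H_2|}\geq\frac{|T^n(H_1)|}{2|H_1|}.
\]
If $H_1$ has an endpoint in $\partial I$, the right side is at least $C^{-1}$ by Lemma \ref{lem repelling}(3). Otherwise there is $j<n$ such that $J=T^j(\overline{H_1})$ contains a critical point $c$. Then
\[
|T^n(H_1)|\geq C^{-1}n^{-\gamma}|J|^M.
\]
If $|J|\geq\rho_0$, this gives $|(T^n)'(x)|^{-1}\leq Cn^\gamma$. If $\rho_{k+1}\leq|J|<\rho_k$, then $\overline{H_1}$ lies in a component $W$ of $E_n(V_k(c))$. In that case $x\in W$ and
\[
|(T^n)'(x)|^{-1}\leq Cn^\gamma\rho_k^{-M}|W|.
\]
Raising these bounds to the power $\theta$ and integrating, we obtain
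\[
\int_0^1|(T^n)'(x)|^{-\theta}dx\leq Cn^{\gamma\theta}\Big(1+\sum_{c\in\Crit}\sum_{k\geq0}\rho_k^{-M\theta}Z_n(c,k)\Big).
\]
Suppose that
\begin{equation}\label{eq range}
M\theta<(1+\theta)l^{1-b},
\end{equation}
and choose $\kappa$ strictly between the two sides. By Proposition \ref{prop sum} the double sum is at most a constant times a power of $n$. So \eqref{eq moment} holds, with a new value of $\gamma$.

Condition \eqref{eq range} holds for all small $\theta>0$. Given \eqref{eq moment}, Markov's inequality with $\beta=(\gamma+2)/\theta$ yields
\[
\Leb\{x:|(T^n)'(x)|<n^{-\beta}\}\leq Cn^{-2}.
\]
The Borel--Cantelli lemma gives \eqref{eq poly}, and (1) is proved.

If $b=1$ and $\theta<1/(l-1)$, then $l\theta<1+\theta$. So \eqref{eq range} holds for $M>l$ close to $l$. On the other hand, for each $n$ the function $|(T^n)'(x)|$ is at most a constant times $|x-c|^{l-1}$. So the integral diverges for $\theta\geq1/(l-1)$. This proves (2).

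We turn to (3). If $T$ has a strictly stable periodic orbit, then $\lambda_T<0$ by \cite[Theorem 1.1]{A}, and \eqref{eq poly} fails. If all periodic points are repelling, we apply (1). In the remaining case $T$ has a neutral point $w\in(0,1)$, of period $q$ say. Its orbit is a periodic attractor, and it attracts almost every point \cite[Chapter V, Theorem 1.3]{MS}.

Put $h=T^{2q}$. Since $h'(w)=1$ and $Sh(w)<0$, there are $d\in\{2,3\}$ and $\alpha\neq0$ with
\[
h'(w+y)=1+d\alpha y^{d-1}+o(y^{d-1}).
\]
Consider an $h$-orbit $w+y_k$ that converges to $w$ without hitting it. Then $y_{k+1}^{1-d}-y_k^{1-d}\to(1-d)\alpha$, and so
\[
h'(w+y_k)=1-\Big(\frac d{d-1}+o(1)\Big)\frac1k.
\]
Only countably many points are mapped to $w$ or to the critical point. Hence
\begin{equation}\label{eq neutral}
|(T^n)'(x)|=n^{-d/(d-1)+o(1)}\quad\text{for $\Leb$-almost every }x,
\end{equation}
and \eqref{eq poly} holds with $\beta=3$. \qed

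\section{Proof of Theorem \ref{thm quadratic}}\label{sec proof quadratic}

We recall some classical facts about the quadratic family. The topological entropy of $f_a$ is continuous and non-decreasing in $a$ \cite{MT}. It is locally constant on a dense set of parameters, by density of hyperbolicity \cite{GS,L}. Each non-degenerate maximal interval on which it is constant and positive is a renormalization window (see \cite{D} together with \cite{GS,L}). The left endpoint of such a window is a \emph{saddle-node parameter}: for some $w$ and $q$ we have $f_a^q(w)=w$, $(f_a^q)'(w)=1$ and $(f_a^q)''(w)\neq0$. The right endpoint is a \emph{Misiurewicz parameter}: an iterate of the critical point is a repelling periodic point.

Let $\mathcal P\subset(3,4]$ be the set of parameters at which the entropy is not locally constant. By these facts, $\mathcal P$ is a Cantor set in which both saddle-node and Misiurewicz parameters are dense.

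For $k\geq1$, let $\mathcal O_k$ be the set of $a\in\mathcal P$ such that for some $n\geq k$,
\[
\Leb\{x:|(f_a^n)'(x)|<n^{-2+1/k}\}>1-2^{-k}.
\]
Let $\mathcal O_k'$ be the set of $a\in\mathcal P$ such that for some $n\geq k$,
\[
\Leb\{x:|(f_a^n)'(x)|>e^{\varepsilon_nn}\}>1-2^{-k}.
\]
Both sets are open in $\mathcal P$ by Fatou's lemma. By \eqref{eq neutral} with $d=2$, the set $\mathcal O_k$ contains every saddle-node parameter of $\mathcal P$. At a Misiurewicz parameter there is an absolutely continuous invariant probability measure of positive entropy \cite{M}, so $\lambda_{f_a}>0$. Hence $\mathcal O_k'$ contains every Misiurewicz parameter of $\mathcal P$. Thus $\mathcal O_k$ and $\mathcal O_k'$ are dense in $\mathcal P$.

The parameters with a strictly stable periodic orbit form an open set containing no Misiurewicz parameter, so none of them lies in $\mathcal P$. Only countably many parameters have a neutral periodic orbit. Let $\mathcal S$ be the set $\bigcap_k(\mathcal O_k\cap\mathcal O_k')$ with these parameters removed. By Baire's theorem, $\mathcal S$ is residual in $\mathcal P$, and hence uncountable.

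For $a\in\mathcal S$ all periodic points of $f_a$ are repelling. Since $\sum_k2^{-k}<\infty$, the Borel--Cantelli lemma gives (1) and (2) for almost every $x$. Finally, (1) implies $\lambda_{f_a}\leq0$, and Theorem \ref{thm main} implies $\lambda_{f_a}\geq0$. \qed

\end{document}
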